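\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newfont{\cyr}{wncyr10 scaled 1200}
\newcommand{\Sha}{\text{\cyr X}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\FF}{\mathbb F}
\newcommand{\gm}{\mathbb G_m}
\newcommand{\ga}{\mathbb G_a}
\newcommand{\G}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\kk}{\mathfrak K}
\newcommand{\ch}{\mathsf X}
\newcommand{\car}{\mathsf C}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
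\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{conjecture}[lem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\begin{document}
\title[Components of stacks of torsors]{Components of moduli stacks of torsors and Tamagawa numbers for smooth affine group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D23, 11E72, 20G15}

\begin{abstract}
Let $\G$ be a smooth affine group scheme with connected fibres over a smooth projective curve. No reductivity is assumed of its generic fibre $G$. Over a finite field we prove that the number of components of the moduli stack of $\G$-torsors, when finite, is the mean over constant field extensions of the sum of the Tamagawa numbers of the locally trivial twists of $G$. The sum itself equals the number of geometrically connected components if $G$ satisfies the Hasse principle over the constant field extensions, or if its Cartan subgroups are commutative modulo the split unipotent radical. In the second case, which includes all pseudo-reductive, perfect and commutative groups, we determine the components over any perfect field. Unipotent examples show that the exact statements fail for general $G$.
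\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective geometrically connected curve over a field $k$, for the moment finite, and let $K$ be its function field. Let $\G$ be a smooth affine group scheme over $X$ with connected fibres. We write $G$ for its generic fibre and $\Bun_\G$ for the moduli stack of $\G$-torsors.

As $K$ is imperfect, $G$ can be far from reductive. Recall that a smooth connected unipotent group is \emph{split} if it is a successive extension of copies of $\ga$, and \emph{wound} if it contains no copy of $\ga$. The group $G$ is \emph{pseudo-reductive} if it has no nontrivial smooth connected unipotent normal $K$-subgroup. Split unipotent groups have no effect on the components of $\Bun_\G$, but wound groups do.

Our starting point is the following statement, recorded in \cite{BD}.

\begin{conjecture}[Harder]
For a split semisimple $\G$, the moduli space of $\G$-torsors has $\tau(G)$ connected components, where $\tau(G)$ is the Tamagawa number.
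\end{conjecture}

Behrend and Dhillon \cite{BD} proved this for the stack. Their main theorem also covers a non-split $\G$ with semisimple fibres, assuming the Hasse principle, Weil's conjecture for the universal cover, and two conditions on the constant field. Each side of the equality has since been computed separately. Heinloth \cite{He} proved the conjecture of Pappas and Rapoport that, for parahoric $\G$ with semisimple generic fibre, the geometric components are the Galois coinvariants of $\pi_1(G)$. For constant groups, reductive or not, see \cite[Theorem 3.1.1]{FV}. Gaitsgory and Lurie \cite{GL} proved Weil's conjecture. With Ono's formula \cite{On}, these results settle the semisimple case. Rosengarten \cite{R1} extended the formulas of Ono and Sansuc to pseudo-reductive and to commutative groups, in the form
\[
\tau(G)\,|\Sha(K,G)|=|\Ext(G,\gm)|,
\]
and showed in \cite{R2} that this fails for non-commutative wound groups. His results do not address the components of $\Bun_\G$.

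We study the components for arbitrary $G$. We reduce their determination to a Cartan subgroup, and we compute them when that subgroup is commutative modulo the split unipotent radical. This extends Heinloth's theorem to pseudo-reductive, perfect and commutative groups. For these groups we obtain a necessary and sufficient condition for the conclusion of Behrend and Dhillon. We also prove a form of Harder's conjecture for every $G$ whose stack has finitely many components. It involves a mean over constant field extensions, which can be omitted if the Hasse principle holds over those extensions, but not in general.

Several ideas are borrowed. Comparing Tamagawa numbers over all constant field extensions is the method of \cite{BD}. Joining bundles by lines in root groups follows \cite{He}. The auxiliary central extensions are in the style of Ono \cite{On} and Kottwitz \cite{Ko}. The use of the Cartier operator goes back to Artin and Milne \cite{AM}. The functor $\Phi$ of \S5 is the first step of Kato's relative perfection \cite{Ka}, and related dualities for wound groups are developed in \cite{Su,OS}. We rely on the classification of Conrad, Gabber and Prasad \cite{CGP}, and on the value $1$ of the Tamagawa number in the simply connected case \cite{GL,R1}.

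Section 3 states the results. Section 4 proves them, granting a duality theorem for commutative groups and some structure theory, which are supplied in Sections 5 and 6. Section 7 constructs the counterexamples.

\section{Notations and Conventions}

\noindent
$k$ is a perfect field of characteristic $p\ge0$. When $k$ is finite it has $q$ elements, $\sigma$ is the arithmetic Frobenius, and $k_n$ is the extension of degree $n$.

\smallskip\noindent
$X$ has genus $g$ and function field $K$. We put $\bar X=X_{\bar k}$, $F=K\bar k$ and $K_n=Kk_n$. The completions at a closed point are $\cO_x\subset K_x$, and $\A$ is the adele ring. A separable closure of a field $L$ is written $L_s$.

\smallskip\noindent
A \emph{group} over a field is a smooth connected affine group scheme. A \emph{twisted form} is a form for the \'etale topology, and $N^P$ is the twist of $N$ by a torsor $P$. Weil restriction is written $\Res$.

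\smallskip\noindent
A \emph{model} of a $K$-group $G$ is a smooth affine $X$-group scheme $\G$ with connected fibres and generic fibre $G$. The stack $\Bun_\G$ is smooth \cite[Proposition 1]{He}, of dimension $(g-1)\dim G-\deg\Lie\G^P$ at $P$. It is unchanged by Weil restriction along a finite cover of curves.

\smallskip\noindent
$\Pi(G)$ is the Galois set of connected components of $\Bun_\G\otimes\bar k$. It depends only on $G$, by Lemma \ref{L:models}. The component $c$ is also written $\Bun_\G^c$.

\smallskip\noindent
$\ch(G)$ is the group of characters of $G$ over its base field. The functor $\ch(-)\otimes\Q$ is exact on short exact sequences of groups. Each $\chi\in\ch(G_F)$ gives a map $\deg_\chi:\Pi(G)\to\Pi(\gm)=\Z$.

\smallskip\noindent
$\Ext(G,\mu_n)$ and $\Ext(G,\gm)$ are the groups of central extensions. The second is the subgroup of primitive elements of $\Pic(G)$, see \cite[\S1.2]{R1}. It has finite exponent, because $\Pic(G)$ becomes finite over a finite field extension.

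\smallskip\noindent
$\Sha(K,G)$ is the set of classes in $H^1(K,G)$ that are trivial over every $K_x$.

\smallskip\noindent
$\#\mathcal Y=\sum|\Aut y|^{-1}$ is the cardinality of a groupoid $\mathcal Y$, the sum being over isomorphism classes.

\section{The Main Results}

We first recall the Tamagawa measure \cite[Chapter I]{Oe}. Let $k$ be finite. Let $L(s)=\prod_xL_x(s)$ be the Artin $L$-function of $\ch(G_{K_s})\otimes\Q$, and put
\[
L^*(s)=\det\bigl(1-q^{1-s}\sigma\mid\ch(G_F)\otimes\Q\bigr)\,L(s).
\]
This function is regular and nonzero at $s=1$. The product
\[
v(\G)=L^*(1)^{-1}\prod_x L_x(1)\,\frac{|\G(k(x))|}{|k(x)|^{\dim G}}
\]
converges. Suppose that $\ch(G_F)=0$; by Theorem \ref{T:cartan} this says exactly that $\Bun_\G$ has finitely many components. The Tamagawa measure on $G(\A)$ is then the Haar measure giving $\kk=\prod_x\G(\cO_x)$ the volume $q^{-\dim\Bun_\G}v(\G)$, and $\tau(G)$ is the volume of $G(K)\backslash G(\A)$. We set
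\[
\tau^*(G)=\sum_{\xi\in\Sha(K,G)}\tau(G^\xi),\qquad \tau_n^*(G)=\tau^*(G_{K_n}).
\]
Thus $\tau^*(G)=\tau(G)$ if and only if $\Sha(K,G)$ is trivial.

\begin{defn}
Let $G^{qr}$ be the quotient of $G$ by its largest split unipotent normal subgroup. We call $G$ \emph{Cartan-commutative} if the Cartan subgroups of $G^{qr}$ are commutative.
\end{defn}

This condition is insensitive to separable field extensions. It holds for commutative groups, for pseudo-reductive groups \cite[1.2.4]{CGP}, and for all groups in characteristic $0$. It also holds for perfect groups, by Remark \ref{R:perfect}.

\begin{theo}\label{T:main}
Let $k$ be finite and let $\G$ be a model of any $K$-group $G$ with $\ch(G_F)=0$.
\begin{enumerate}
\item[(i)] We have $\tau_n^*(G)=|\Pi(G)^{\sigma^n}|+O(q^{-n/2})$. The number of connected components of $\Bun_\G$ is
\[
\lim_{N\to\infty}\frac1N\sum_{n=1}^N\tau_n^*(G).
\]
\item[(ii)] Suppose that $G$ is Cartan-commutative, or that $\Sha(K_n,G)$ is trivial for all large $n$. Then exactly $\tau^*(G)$ of the components of $\Bun_\G$ are geometrically connected.
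\end{enumerate}
\end{theo}

To describe the components themselves, let $k$ be any perfect field. By pushing out, we regard $e\in\Ext(G_F,\mu_n)$ as an extension $G_e$ of $G_F$ by $\gm$, together with a character $\chi_e$ of $G_e$ that restricts to $z\mapsto z^n$ on $\gm$. Any $c\in\Pi(G)$ lifts to some $\tilde c\in\Pi(G_e)$, uniquely up to the action of $\Pi(\gm)$, by Lemma \ref{L:exact}. We define
\[
\kappa(e):\Pi(G)\to\Z/n,\qquad c\mapsto\deg_{\chi_e}(\tilde c)\bmod n.
\]
This is additive in $e$ and functorial in $G$.

\begin{theo}\label{T:dual}
Let $G$ be Cartan-commutative. There is a unique abelian group structure on $\Pi(G)$ for which all the $\kappa(e)$ are homomorphisms. This group is finitely generated, and
\[
\kappa:\Ext(G_F,\mu_n)\longrightarrow\Hom(\Pi(G),\Z/n)
\]
is bijective for every $n\ge1$. There is a Galois equivariant exact sequence
\[
0\to\Hom(\Ext(G_F,\gm),\Q/\Z)\to\Pi(G)\xrightarrow{\deg}\Hom(\ch(G_F),\Z)\to0.
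\]
\end{theo}

\begin{cor}\label{C:iff}
Let $k$ be finite and let $G$ be Cartan-commutative with $\ch(G_F)=0$. Then $\Bun_\G$ has at least $\tau(G)$ components. Equality holds if and only if $\Sha(K,G)$ is trivial and $\Ext(G,\gm)=\Ext(G_F,\gm)$. In that case all components are geometrically connected.
\end{cor}

For semisimple $G$, the group $\Ext(G,\gm)$ consists of the rational characters of the fundamental group. The condition on $\Ext$ therefore holds when $G$ has a splitting field with constant field $k$. So the corollary contains the main theorem of \cite{BD}.

For general $G$ we have the following reduction. In it $C$ is a Cartan subgroup of $G^{qr}$, and $C_H\to C$ is the homomorphism with central image given by Proposition \ref{P:present}. When $G$ is reductive, $C_H$ is the corresponding maximal torus of the universal cover of the derived group.

\begin{theo}\label{T:cartan}
For every $G$ we have $\Pi(G)=\Pi(C)/\Pi(C_H)$. This set is finite if and only if $\ch(G_F)=0$.
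\end{theo}

The hypotheses of Theorems \ref{T:main}(ii) and \ref{T:dual} cannot simply be deleted.

\begin{theo}\label{T:examples}
Let $p$ be any prime.
\begin{enumerate}
\item[(i)] Let $r$ be a power of $p$, let $N\le r$, and let $X$ be an ordinary elliptic curve over a sufficiently large finite field. There is a unipotent $G$ such that $\Pi(G)$ is in bijection with the conjugacy classes of the group of $N\times N$ upper unitriangular matrices over $\FF_r$. For $N=3$ there are $r^2+r-1$ geometric components.
\item[(ii)] On a suitable curve of genus $2$ in characteristic $p$ there is a unipotent $G$ such that no $\tau_n^*(G)$ is an integer.
\end{enumerate}
\end{theo}

\begin{rem}
The conclusion of Theorem \ref{T:dual} would make $|\Pi(G)|$ a power of $p$ for unipotent $G$, contrary to (i). Indeed any formula for $\Pi(G)$ valid for all groups has to compute the class numbers of unitriangular groups. We do not know whether triviality of $\Sha(K,G)$ alone suffices in Theorem \ref{T:main}(ii) when $G$ is not Cartan-commutative.
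\end{rem}

\section{The Proof}

\subsection{Models and exact sequences}

For an effective divisor $D$, let $\G_D$ be the dilatation of $\G$ along the identity section over $D$. It is a model whose fibres over $D$ are vector groups, and its torsors are the $\G$-torsors trivialized over $D$. The construction preserves short exact sequences. Its coordinate ring is obtained by dividing the augmentation ideal by an equation of $D$. Hence, given models $\G$ and $\G'$, any homomorphism $G\to G'$ extends to $\G_D\to\G'$ for large $D$. A model \emph{dominates} another model of the same group if the identity extends to a map from the first to the second.

Call a commutative model \emph{rigid} if its group scheme of global sections is trivial. Its stack of torsors is then a smooth commutative group scheme. Embedding the pointed $X$-scheme $\G$ in a vector bundle shows that $\G_D$ is rigid for large $D$.

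\begin{lem}\label{L:models}
Every $K$-group $G$ has a model. An exact sequence $1\to N\to G\to Q\to1$ of groups extends to an exact sequence $1\to\cN\to\G\to\cQ\to1$ of models, with $\G$ dominating a prescribed model. The set $\Pi(G)$ is independent of the model and functorial in $G$, and $\Pi$ commutes with finite products.
\end{lem}

\begin{proof}
Let $N$ be a smooth connected subgroup of a group with a given model. The closure of $N$ becomes smooth after finitely many dilatations along smooth subgroups of closed fibres \cite[\S7.1]{BLR}. Apply the same dilatations to the ambient model. It stays smooth, and the inclusion stays a closed immersion \cite[\S3.2]{BLR}. A further dilatation along the identity makes all fibres of both groups connected. With ambient group $\mathrm{GL}_n$, this gives the existence of models. With ambient group $G$ it gives $\cN\subset\G$, and $\G/\cN$ is a smooth affine group scheme by \cite[4.C and 2.3.1]{An}.

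The map $\Bun_{\G_D}\to\Bun_\G$ is a torsor under the smooth connected group $\Res_{D/k}\G$, so it is bijective on geometric components. If $\G'$ dominates $\G$, we can find a chain $\G'_{D'}\to\G_D\to\G'\to\G$. Both composites of two consecutive arrows are bijective on components, hence so is each arrow. The remaining assertions follow.
\end{proof}

In particular $\Pi(N)$ is an abelian group for commutative $N$, and it acts on $\Pi(G)$ when $N$ is central in $G$.

\begin{lem}\label{L:exact}
Consider an exact sequence of models as above, and let $\pi:\Bun_\G\to\Bun_\cQ$ be the induced map.
\begin{enumerate}
\item[(i)] If $N$ is commutative, then $\pi$ is surjective.
\item[(ii)] If $N$ is central, then $\Pi(Q)=\Pi(G)/\Pi(N)$.
\item[(iii)] If $\pi$ is surjective and $\Pi(N')$ is a point for every twisted form $N'$ of $N_F$, then $\Pi(G)=\Pi(Q)$.
\item[(iv)] If $N$ is split unipotent, then $\Pi(G)=\Pi(Q)$.
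\end{enumerate}
\end{lem}

\begin{proof}
We may take $k=\bar k$. The map $\pi$ is smooth, since coherent $H^2$ vanishes on $X$. Its fibre through $P$ is $\Bun_{\cN^P}$. An open surjection with connected fibres is bijective on components, which gives (iii).

For (i) it suffices to show that $H^2(X,\cN)=0$ for every commutative model. This group depends only on $N$, because a change of model alters the \'etale sheaf at finitely many points. By Lemma \ref{L:models} we may assume that $N$ is a torus, is $\ga$, or is killed by $p>0$. The second case is clear, and the third follows from $\mathrm{cd}_pX\le1$ \cite[X, \S5]{SGA4}. For a torus we use the exact sequence
\[
\bigoplus_xH^1(F_x^h,N)\to H^2(X,\cN)\to H^2(F,N),
\]
where $F_x^h$ is the henselization. The outer terms vanish because the fields have dimension at most $1$.

In (ii) the map $\pi$ is a torsor under $\Bun_\cN$. The images of two components are open. They coincide if the components are in the same $\Pi(N)$-orbit, and are disjoint otherwise. This proves (ii).

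Since $\Pi(\ga)=0$, part (ii) shows that $\Pi$ vanishes on commutative split unipotent groups. Twisted forms, quotients and derived groups of split unipotent groups are split \cite[Appendix B]{CGP}. So (iv) follows from (i) and (iii), applied along the derived series of $N$.
\end{proof}

\subsection{Reduction to a Cartan subgroup}

We state the three technical results that we need. The first is proved in \S5 and the others in \S6.

\begin{pro}\label{P:comm}
Let $G$ be commutative. Then $\Pi(G)$ is finitely generated, and $\kappa$ is an isomorphism from $\Ext(G_F,\mu_n)$ to $\Hom(\Pi(G),\Z/n)$ for every $n$.
\end{pro}

A group is \emph{primitive} if it is absolutely almost simple and simply connected, or basic exotic, or basic non-reduced, in the sense of \cite{CGP}. The last two kinds occur only for $p=2,3$. By a \emph{simply connected} $K$-group we shall mean a product $\prod\Res_{L_i/K}H_i$, with $L_i/K$ finite and $H_i$ primitive.

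\begin{pro}\label{P:sc}
Let $H$ be a simply connected $K$-group.
\begin{enumerate}
\item[(i)] Its twisted forms are simply connected. Its Cartan subgroups embed in products of groups $\Res_{L/K}\gm$.
\item[(ii)] The set $\Pi(H)$ is a point, and $\Ext(H,\mu_n)=0$.
\item[(iii)] Let $k$ be finite. Then $H^1(K,H)$ and all $H^1(K_x,H)$ are trivial, and $\tau(H)=1$. For every exact sequence of groups $1\to H\to G\to Q\to1$, the map $H^1(K,G)\to H^1(K,Q)$ is onto.
\end{enumerate}
\end{pro}

\begin{pro}\label{P:present}
Let $G=G^{qr}$ and let $C$ be a Cartan subgroup. There are a simply connected group $H$ with an action of $C$, a Cartan subgroup $C_H\subset H$, and an equivariant homomorphism $j:H\to G$, such that $j(C_H)$ is a central subgroup of $C$ and
\[
1\to C_H\to H\rtimes C\to G\to1
\]
is a central extension. The maps are $h\mapsto(h,j(h)^{-1})$ and $(h,c)\mapsto j(h)c$.
\end{pro}

\begin{rem}\label{R:perfect}
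The quotient $G/j(H)$ is nilpotent. If $G$ is perfect, it follows that $G=j(H)$, so $C=j(C_H)$ is commutative.
\end{rem}

\begin{proof}[Proof of Theorems \ref{T:dual} and \ref{T:cartan}]
We may assume that $k=\bar k$. We first note that an exact sequence of groups gives an exact sequence
\begin{equation}\label{E:left}
0\to\Ext(Q,\mu_n)\to\Ext(G,\mu_n)\to\Ext(N,\mu_n).
\end{equation}
Indeed, every pointed map from a smooth connected scheme to $\mu_n$ is trivial. So a splitting over $N$ has normal image, which can be divided out. For the same reason, a splitting of an extension pulled back from $Q$ is trivial on $N$ and descends. We also have the Kummer sequence
\begin{equation}\label{E:kummer}
0\to\ch(G)/n\to\Ext(G,\mu_n)\to\Ext(G,\gm)[n]\to0.
\end{equation}
Here $\chi$ is sent to the pair $(G\times\gm,\ \chi\cdot z^n)$, on which $\kappa$ is $\deg_\chi$ modulo $n$. In particular $\Ext(N,\mu_n)=0$ for split unipotent $N$. By (\ref{E:left}) and Lemma \ref{L:exact}(iv), we may replace $G$ by $G^{qr}$.

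Extend $1\to H\to H\rtimes C\to C\to1$ to models, and choose a model $\mathcal C$ of $C$ that maps to the middle one. Then $\mathcal C$ acts on $\mathcal H$, and $\Bun_{\mathcal H\rtimes\mathcal C}\to\Bun_{\mathcal C}$ has a section. Lemma \ref{L:exact}(iii) and Proposition \ref{P:sc} give $\Pi(H\rtimes C)=\Pi(C)$. Lemma \ref{L:exact}(ii) then gives
\[
\Pi(G)=\Pi(C)/\Pi(C_H).
\]
In the same way, (\ref{E:left}) gives
\[
\Ext(G,\mu_n)=\ker\bigl(\Ext(C,\mu_n)\to\Ext(C_H,\mu_n)\bigr).
\]
Both identifications are induced by the inclusion $C\subset G$. If $C$ is commutative, Proposition \ref{P:comm} now shows that $\Pi(G)$ is a finitely generated abelian group and that $\kappa$ is bijective. The $\kappa(e)$ separate points, so the group structure is unique. Passing to the limit over $n$ in (\ref{E:kummer}) and dualizing gives the exact sequence of Theorem \ref{T:dual}, as $\Ext(G,\gm)$ has finite exponent. It is canonical, hence Galois equivariant.

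It remains to prove the finiteness criterion, for arbitrary $C$. Let $T$ and $T_H$ be the maximal tori of $C$ and $C_H$. By what we have just proved, $\Pi$ is finite on commutative unipotent groups. By Lemma \ref{L:exact}(ii) it is finite on all unipotent groups, such as $C/T$. So $\Pi(T)$ has finitely many orbits on $\Pi(C)$.

Suppose that $\ch(G)=0$. If a character of $T$ kills $j(T_H)$, then a multiple of it extends to $C$, kills $j(C_H)$, and defines a character of $G$. Hence $\ch(T)\to\ch(T_H)$ is injective. So $\Pi(T_H)\to\Pi(T)$ has finite cokernel, and $\Pi(G)$ is finite. Conversely, a nontrivial $\chi\in\ch(G)$ is nontrivial on $T$, so $\deg_\chi$ is unbounded on the image of $\Pi(T)$.
\end{proof}

\subsection{The Siegel formula and the mass of a component}

For the rest of \S4 the field $k$ is finite. The \emph{mass} of $c\in\Pi(G)^\sigma$ is
\[
m(c)=v(\G)\,q^{-\dim\Bun_\G^c}\,\#\Bun_\G^c(k)\in[0,\infty].
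\]
We write $m_n(c)$ for the same quantity over $k_n$. By Lang's theorem, $v$ is multiplicative in exact sequences of models. It is also unchanged by twisting with a torsor under a model. By Lang's theorem and Hensel's lemma, every $\G$-torsor is trivial over each $\cO_x$.

The mass does not depend on the model. If $\G'$ dominates $\G$, then each fibre of $\Bun_{\G'}(k)\to\Bun_\G(k)$ is the set $\kk/\kk'$. Its cardinality is $q^dv(\G)/v(\G')$, where $d=\deg\Lie\G-\deg\Lie\G'$, and $d$ is also the relative dimension of the two stacks.

\begin{pro}[Siegel's formula]\label{P:siegel}
If $\ch(G_F)=0$, then $\tau^*(G)=\sum_{c\in\Pi(G)^\sigma}m(c)$.
\end{pro}

\begin{proof}
The generic class of a $\G$-torsor lies in $\Sha(K,G)$. Every element of $\Sha(K,G)$ arises in this way, by spreading out and gluing. The torsors with the same generic class as $P$ form the groupoid $G^P(K)\backslash G^P(\A)/\prod_x\G^P(\cO_x)$. Its cardinality is $\tau(G^P)$ divided by $q^{-\dim\Bun_\G}v(\G)$. Now sum over the generic classes.
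\end{proof}

\begin{lem}\label{L:masscomm}
If $G$ is commutative, then $m(c)=1$ for all $c\in\Pi(G)^\sigma$.
\end{lem}

\begin{proof}
Take $\G$ rigid, and let $B$ be the identity component of $\Bun_\G$. By Lang's theorem, $\#\Bun_\G^c(k)=|B(k)|$. Fix $\ell\ne p$, and let $\varphi$ be the geometric Frobenius. Every smooth connected commutative algebraic group over $k$, and in particular $B$, satisfies
\begin{equation}\label{E:count}
q^{-\dim B}|B(k)|=\det(1-\varphi\mid V_\ell B),
\end{equation}
where $V_\ell$ is the rational Tate module.

The sheaves $\G[\ell^n]$ define a constructible $\Q_\ell$-sheaf $\mathcal F$ on $X$, with stalks $V_\ell\G_x$. We have $H^0(\bar X,\G)=H^2(\bar X,\G)=0$. The Kummer sequences therefore show that the cohomology of $\mathcal F$ on $\bar X$ is $0$, $V_\ell B$ and $\Pi(G)\otimes\Q_\ell$ in degrees $0$, $1$ and $2$. The last space is dual to $\ch(G_F)\otimes\Q_\ell$. Grothendieck's trace formula gives
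\[
\det(1-u\varphi\mid V_\ell B)=\det(1-u\sigma\mid\ch(G_F)\otimes\Q)\prod_x\det(1-u^{\deg x}\varphi_x\mid V_\ell\G_x)^{-1}.
\]
Put $u=q^{1-s}$. All but finitely many of the Euler factors equal $L_x(s)$. Evaluate at $s=1$ and apply (\ref{E:count}) to each $\G_x$. The right side becomes $v(\G)^{-1}$, as required.
\end{proof}

\begin{lem}\label{L:massquot}
Let $1\to N\to G\to Q\to1$ be exact, with $N$ split unipotent or simply connected. Then $\Pi(G)\to\Pi(Q)$ is a bijection preserving masses, and $\Sha(K,G)\to\Sha(K,Q)$ is onto.
\end{lem}

\begin{proof}
In the unipotent case we may assume that $N$ is commutative. Choose an exact sequence of models, and let $P$ be a $\cQ$-torsor on $X$. It lifts to $G$ over $K$. This follows from $H^2(K,N^P)=0$ in the first case and from Proposition \ref{P:sc}(iii) in the second. The lift spreads out to a dense open set. At each remaining point $P$ is trivial over $\cO_x$, and its lifts over $K_x$ are all isomorphic, because $H^1(K_x,N)$ is trivial. By gluing, $P$ lifts over $X$. This gives the assertion about $\Sha$.

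The same holds over every $k_n$, so Lemma \ref{L:exact}(iii) gives the bijection. The fibre over each $k$-point is $\Bun_{\cN'}$ for a twist $\cN'$ of $\cN$. It has mass $1$, by Lemma \ref{L:masscomm} in the first case and by Propositions \ref{P:sc} and \ref{P:siegel} in the second. Summing over the fibres shows that masses are preserved.
\end{proof}

\begin{pro}\label{P:reduce}
For every $G$ there is a nilpotent $K$-group $A$ with the following properties.
\begin{enumerate}
\item[(i)] For each $c\in\Pi(G)^\sigma$ there is an $a\in\Pi(A)^\sigma$ with $m_n(c)=m_n(a)$ for all $n$.
\item[(ii)] If $G$ is Cartan-commutative, then $A$ is commutative.
\item[(iii)] If $\Sha(K_n,G)$ is trivial, then so is $\Sha(K_n,A)$.
\end{enumerate}
\end{pro}

\begin{proof}
By Lemma \ref{L:massquot} we may assume that $G=G^{qr}$. Use Proposition \ref{P:present}, and embed $C_H$ in a product $Z$ of Weil restrictions of $\gm$. Form the pushouts
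\[
G'=((H\rtimes C)\times Z)/C_H,\qquad A=(C\times Z)/C_H.
\]
Then $A$ is nilpotent and satisfies (ii). We have exact sequences
\[
1\to Z\to G'\to G\to1,\qquad 1\to H\to G'\to A\to1,
\]
the first of them central. As $H^1(K_n,Z)=0$, triviality of $\Sha$ passes from $G$ to $G'$. It passes to $A$ by Lemma \ref{L:massquot}. This proves (iii).

The Galois module $\Pi(Z)=\Hom(\ch(Z_F),\Z)$ is a permutation lattice. It acts freely on $\Pi(G')$, as one sees from degrees, because $\ch(G'_F)\to\ch(Z_F)$ has finite cokernel. So the fibre of $\Pi(G')$ over $c$ is a torsor under $\Pi(Z)$. Since $H^1(k,\Pi(Z))=0$, it contains a fixed point $c'$.

Choose models with $\mathcal Z$ rigid. Then $\Bun_{\G'}^{c'}\to\Bun_\G^c$ is a torsor under the connected group $\Bun_{\mathcal Z}^0$. Lang's theorem and Lemma \ref{L:masscomm} give $m_n(c')=m_n(c)$. By Lemma \ref{L:massquot}, the image $a$ of $c'$ satisfies (i).
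\end{proof}

\begin{pro}\label{P:nilp}
Let $A$ be nilpotent and let $a\in\Pi(A)^\sigma$.
\begin{enumerate}
\item[(i)] There is a smooth geometrically connected $k$-variety $Y$ such that $m_n(a)=q^{-n\dim Y}|Y(k_n)|$ for all $n$.
\item[(ii)] If $\Sha(K,A)$ is trivial, then $m(a)\in p^\Z\cup\{0\}$.
\end{enumerate}
\end{pro}

\begin{proof}
(i) We claim that every model of a unipotent group is dominated by one whose stack of torsors is an affine scheme of finite type. Choose a nontrivial smooth connected central subgroup $N$, and an exact sequence of models with $\cN$ rigid. By induction on the dimension, and after pulling back the sequence, we may assume that the stack of the quotient is affine of finite type. The stack in question is a torsor over it under $\Bun_\cN$. This group has finitely many components and is killed by a power of $p$, so it is affine of finite type. The claim follows.

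Let $T$ be the maximal torus of $A$, which is central, and put $U=A/T$. Choose an exact sequence of models with $\cT$ rigid and $\Bun_\cU$ affine of finite type. The fibres of $\cU$ are unipotent, so $v(\cU)=1$. Over $\bar K$ the torus $T$ is a direct factor of $A$, with a unique projection. A $p$-power multiple of this projection descends to $K$. We obtain a homomorphism $A\to T$ that restricts to some $p^e$ on $T$. Hence all stabilizers of $\Pi(T)$ on $\Pi(A)$ are killed by $p^e$, and so are finite.

It follows that $Y=\Bun_\cA^a/\Bun_\cT^0$ is finite \'etale over a component of $\Bun_\cU$. The formula follows from Lang's theorem and from Lemma \ref{L:masscomm} for $T$.

(ii) Now $\Bun_\cA(k)=A(K)\backslash A(\A)/\kk$. Let $\delta:A(\A)\to\Pi(A)$ send an adele $b$ to the component of its torsor $P_b$. This map is independent of the model. Twisting by $P_b$ identifies the stack of the model $\Aut(P_b)$ with $\Bun_\cA$. It gives a permutation of $\Pi(A)$ taking $\delta(b')$ to $\delta(b'b)$ for all $b'$. So the nonempty fibres of $\delta$ are the cosets $Sb$ of a subgroup $S$ containing $A(K)$ and $\kk$. Since $A(\A)$ is unimodular, $\#\Bun_\cA^a(k)$ is either $0$ or $\#(A(K)\backslash S/\kk)$.

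For a central subgroup $S_0\subset S$, the cardinality of such a double coset groupoid is the product of those for $S_0$ and $S/S_0$. Here one intersects the two subgroups with $S_0$, and takes their images in $S/S_0$. Apply this repeatedly to the filtration of $S$ given by a central series of $A$ starting with $T$. All the groupoids that occur are finite, because the first one is, and rational points are discrete in each quotient of $A$.

Every layer after the first is abelian of $p$-power exponent, so it contributes a power of $p$. The first layer contributes the order of the group of generically trivial $\cT$-torsors whose class in $\Pi(T)$ fixes $\delta(1)$. That stabilizer is killed by $p^e$. So is $\Sha(K,T)$, since multiplication by $p^e$ on it factors through $\Sha(K,A)$. Hence this order equals $|\Bun_\cT^0(k)|$ up to a power of $p$. Lemma \ref{L:masscomm} for $T$ finishes the proof.
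\end{proof}

\subsection{The Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{T:main}]
The set $\Pi(G)$ is finite. Apply Propositions \ref{P:reduce} and \ref{P:nilp}(i) to each $c$, over its field of definition. The Lang--Weil estimate gives $m_n(c)=1+O(q^{-n/2})$ for those $n$ with $\sigma^nc=c$. Proposition \ref{P:siegel} gives the first assertion of (i). By Burnside's lemma, the mean of $|\Pi(G)^{\sigma^n}|$ is the number of orbits of $\sigma$. This is the number of components over $k$.

For (ii) we must show that $m(c)=1$ for every $c\in\Pi(G)^\sigma$. If $G$ is Cartan-commutative, this follows from Proposition \ref{P:reduce} and Lemma \ref{L:masscomm}. Under the other hypothesis, $m_n(c)$ lies in $p^\Z\cup\{0\}$ for large $n$, and it tends to $1$. So it equals $1$ for large $n$. By the trace formula for $Y$, the sequence $m_n(c)-1$ is a finite linear combination of sequences $\beta^n$ with $\beta\ne0$. It therefore vanishes for all $n\ge1$.
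\end{proof}

\begin{proof}[Proof of Corollary \ref{C:iff}]
We have $\tau(G)\le\tau^*(G)=|\Pi(G)^\sigma|\le|\Pi(G)/\langle\sigma\rangle|$, and the last term is the number of components. The first inequality is an equality exactly when $\Sha(K,G)$ is trivial. The second is an equality exactly when $\sigma$ acts trivially on $\Pi(G)$, or equivalently on its dual $\Ext(G_F,\gm)$. As $\ch(G_F)=0$, extensions have no automorphisms. So $\Ext(G_F,\gm)^\sigma=\Ext(G,\gm)$ by Galois descent.
\end{proof}

\section{Duality for Commutative Groups}

We prove Proposition \ref{P:comm}. In this section $k=\bar k$ and all groups are commutative.

\subsection{Preliminary reductions}

A group $Q$ killed by $p>0$ is the kernel of a smooth surjection of vector groups $\phi:V\to W$ \cite[B.1.13]{CGP}. With rigid models we obtain an exact sequence
\begin{equation}\label{E:bun}
0\to\Bun_\cQ\to\Bun_{\mathcal V}\to\Bun_{\mathcal W}\to0.
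\end{equation}
Its last two terms are connected, hence of finite type, so $\Pi(Q)$ is finite. A torus is the quotient of a product of groups $\Res_{L/F}\gm$ by a subtorus, and $\Pi(\Res_{L/F}\gm)=\Z$. By Lemma \ref{L:exact}(ii), it follows that $\Pi(G)$ is always finitely generated.

\begin{pro}\label{P:modl}
For every prime $\ell$, the map $\ch(G)/\ell\to\Hom(\Pi(G),\Z/\ell)$ given by the degree is injective. It is bijective if $\Ext(G,\gm)=0$.
\end{pro}

\begin{proof}[Proof of Proposition \ref{P:comm}, assuming Proposition \ref{P:modl}]
By finite generation, the map $\deg:\Pi(G)\to\Hom(\ch(G),\Z)$ is always onto, and it is bijective if $\Ext(G,\gm)=0$.

Each $G_e$ is commutative, since a bimultiplicative map $G\times G\to\gm$ is trivial. So $\kappa(e)$ is a homomorphism. If $\kappa(e)=0$, surjectivity of the degree for $G_e$ shows that $\chi_e$ is the $n$th power of a character. That character splits $e$. Thus $\kappa$ is injective.

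By (\ref{E:kummer}), the group $\Ext(G,\gm)$, which has finite exponent, is therefore finite. Take the fibre product of extensions representing its generators. This is an extension $1\to S\to G^\sharp\to G\to1$ by a split torus, for which $\ch(S)\to\Ext(G,\gm)$ is onto. The long exact sequence gives $\Ext(G^\sharp,\gm)=0$. So $\kappa$ is bijective for $G^\sharp$ and for $S$. It is then bijective for $G$, by (\ref{E:left}) and Lemma \ref{L:exact}(ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:modl} for $\ell\ne p$]
Take $\G$ rigid. The group $\Bun_\G^0(k)$ is $\ell$-divisible and $H^2(X,\G)=0$, so
\[
\Pi(G)/\ell=H^1(X,\G)/\ell=H^2(X,\G[\ell]).
\]
By Poincar\'e duality on an open set where $\G[\ell]$ is locally constant, this group is dual to $\Hom_F(G[\ell],\gm)$. The identification is natural in $G$. Comparing with $\gm$, we see that our map is the restriction $\ch(G)/\ell\to\Hom_F(G[\ell],\gm)$. This is injective, and its cokernel embeds in $\Ext(G,\gm)$.
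\end{proof}

From now on $\ell=p>0$.

\begin{lem}\label{L:unipker}
If $u:G\to G'$ has unipotent kernel, possibly non-smooth or disconnected, then $\Pi(G)\to\Pi(G')\to\Pi(\coker u)\to0$ is exact.
\end{lem}

\begin{proof}
It suffices to show that $\Pi(G)\to\Pi(G/N)$ is onto for a unipotent subgroup scheme $N$. After filtering $N$, we may assume that it embeds in $\ga$. Put $G''=(G\times\ga)/N$. Then $G''/G=\ga/N$ is split unipotent, and $G''/\ga=G/N$. By Lemma \ref{L:exact}(ii), both maps $\Pi(G)\to\Pi(G'')\to\Pi(G/N)$ are onto.
\end{proof}

\subsection{Groups killed by $p$}

Fix $t\in F\setminus F^p$. Differential forms on a smooth $F$-scheme will be taken relative to $k$, so that $dt$ is part of a local basis. Let $\car$ be the Cartier operator. A $1$-form $\theta$ is \emph{logarithmic} if it is closed and $\car\theta=\theta$.

An \emph{additive form} on a group $G$ is a form $\alpha=a\,dt$ with $a\in\Hom(G,\ga)$. It is a homomorphism from $G$ to the vector group $\Omega_F^1$. So for a suitable model it induces a homomorphism
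\[
\alpha_*:\Bun_\G\to H^1(X,\Omega_X^1)=\ga.
\]
On $H^1(X,\Omega^1_X)=k$ the Cartier operator acts as the $p$th root. Hence $\alpha_*$ takes values in $\FF_p$ if $\alpha$ is logarithmic. Write $\Lambda(G)$ for the group of additive logarithmic forms.

On a vector group, an additive form is a sum of terms $z^{p^i}\eta$, with $z$ a coordinate and $\eta\in\Omega^1_F$. We call it \emph{linear} if only $i=0$ occurs. It is closed if and only if $i=0$ does not occur. For $i\ge1$ we have $\car(z^{p^i}\eta)=z^{p^{i-1}}\car\eta$. By induction on the degree, every additive form can be written uniquely as
\begin{equation}\label{E:decomp}
\alpha=(1-\car)\theta+\alpha^{\rm lin},
\end{equation}
with $\theta$ additive and closed, and $\alpha^{\rm lin}$ linear. Explicitly, $(z^{p^i}\eta)^{\rm lin}=z\,\car^i\eta$.

\begin{lem}\label{L:ptors}
Let $Q=\ker(\phi:V\to W)$ be as above. Then $\alpha\mapsto\alpha_*$ is an isomorphism $\Lambda(Q)\to\Hom(\Pi(Q),\Z/p)$. Both groups are canonically isomorphic to the group $J$ of linear forms $\omega$ on $W$ with $(\phi^*\omega)^{\rm lin}=0$.
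\end{lem}

\begin{proof}
For $\omega\in J$, write $\phi^*\omega=(1-\car)\theta_\omega$. Then $\theta_\omega|_Q\in\Lambda(Q)$. We show that this map $J\to\Lambda(Q)$ is onto, and that the composite $J\to\Hom(\Pi(Q),\Z/p)$ is bijective.

Let $a\,dt\in\Lambda(Q)$. Extend $a$ to an additive function on $V$, which is possible by \cite[IV, \S3, no.~6]{DG}. As the form is closed, the degree one term of the extension vanishes on $\Lie Q$. We remove this term by subtracting a linear combination of the coordinates of $\phi$. This gives a closed additive form $\theta$ extending $a\,dt$. The additive form $(1-\car)\theta$ vanishes on $Q$, so it equals $\phi^*\beta$ for an additive form $\beta$ on $W$. Write $\beta=(1-\car)\theta'+\omega$ as in (\ref{E:decomp}). Then $\omega\in J$, and $\theta_\omega=\theta-\phi^*\theta'$ restricts to $a\,dt$.

Next, (\ref{E:bun}) identifies $\Hom(\Pi(Q),\Z/p)$ with the kernel of
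\[
\Ext^1(\Bun_{\mathcal W},\Z/p)\to\Ext^1(\Bun_{\mathcal V},\Z/p),
\]
where we take extensions of commutative $k$-group schemes. Pass to the direct limit over the models $\mathcal V_D$ and $\mathcal W_D$. Each limit may also be computed with the cofinal models $\cO(-D)^n$. An extension of a vector group over $k$ by $\Z/p$ is the pullback of the Artin--Schreier isogeny under a unique linear function. By Serre duality, the two limits are therefore the spaces of linear forms on $W$ and on $V$.

For a closed additive $\theta$, put $y=(\car\theta)_*$. Then $\theta_*=y^p$, and so $((1-\car)\theta)_*=y^p-y$. This shows that the map between the limits is $\omega\mapsto(\phi^*\omega)^{\rm lin}$, whose kernel is $J$. For $\omega\in J$, it also shows that $(\car\theta_\omega)_*$ splits the pullback to $\Bun_{\mathcal V}$ of the extension given by $\omega$. The character of $\Bun_\cQ$ attached to $\omega$ is, up to a fixed sign, the restriction of this splitting. That restriction is $(\theta_\omega|_Q)_*$.
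\end{proof}

\subsection{Frobenius descent of logarithmic forms}

For a smooth affine $F$-scheme $Y$, let $Y^{(1/p)}$ be its transport along the isomorphism $F\to F^{1/p}$. Put
\[
\Phi Y=\Res_{F^{1/p}/F}Y^{(1/p)}.
\]
For an $F$-algebra $S$, the $p$th power map $S\otimes_FF^{1/p}\to S$ defines a natural morphism $\rho:\Phi Y\to Y$. For the affine line it is $(x_0,\dots,x_{p-1})\mapsto\sum t^ix_i^p$. If $Y\to Y'$ is \'etale, then $\Phi Y=Y\times_{Y'}\Phi Y'$, since the comparison map is \'etale and bijective on geometric points.

\begin{lem}\label{L:descent}
The map $\rho^*$ is injective on $1$-forms, and its values have the shape $a\,dt$. Every logarithmic form $a\,dt$ on $\Phi Y$ is the pullback of a logarithmic form on $Y$.
\end{lem}

\begin{proof}
Injectivity is local on $Y$, and it makes the last assertion local too. So assume that $R=\cO(Y)$ has \'etale coordinates $y_1,\dots,y_d$. Then $\Phi Y$ has \'etale coordinates $x_{ij}$, with $y_j=\sum_{i<p}t^ix_{ij}^p$. Let $\partial$ be the derivation with $\partial t=1$ and $\partial x_{ij}=0$, and put $y_j^{(n)}=\partial^ny_j$. The common kernel of the $\partial/\partial x_{ij}$ is generated over $R$ by the $x_{ij}^p$. By a triangular change of variables, it is the polynomial ring
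\[
R'=R\bigl[y_j^{(n)}:1\le j\le d,\ 1\le n\le p-1\bigr].
\]
We have
\[
\rho^*\Bigl(a_0\,dt+\sum a_j\,dy_j\Bigr)=\Bigl(a_0+\sum a_jy_j^{(1)}\Bigr)dt,
\]
which proves the first sentence.

Let $a\,dt$ be logarithmic. Closedness means that $a\in R'$. As $\partial^p=0$, the equation $\car(a\,dt)=a\,dt$ reads
\begin{equation}\label{E:log}
\partial^{p-1}a=-a^p.
\end{equation}
Give $y_j^{(n)}$ weight $n$, and give $R$ weight $0$. The derivation $\partial$ raises weights by at most $1$. If $w$ is the highest weight in $a$, then (\ref{E:log}) gives $pw\le w+p-1$, so $w\le1$. Hence $a\,dt=\rho^*\theta$ for some form $\theta=a_0\,dt+\sum a_j\,dy_j$.

We show that $\theta$ is closed. Fix $i$, and let $\delta_n=\partial/\partial y_i^{(n)}$ on $R'$, for $0\le n<p$. Then $[\delta_n,\partial]=\delta_{n-1}$, where $\delta_{-1}=0$. Since $\binom{p-1}{n}=(-1)^n$ in $\FF_p$, it follows that
\[
\delta_{p-1}\partial^{p-1}=\sum_{n=0}^{p-1}(-\partial)^n\delta_n.
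\]
Applying $\delta_{p-1}$ to (\ref{E:log}), we obtain
\[
0=\delta_0a-\partial a_i=\Bigl(\frac{\partial a_0}{\partial y_i}-\frac{\partial a_i}{\partial t}\Bigr)+\sum_j\Bigl(\frac{\partial a_j}{\partial y_i}-\frac{\partial a_i}{\partial y_j}\Bigr)y_j^{(1)}.
\]
Here the partial derivatives refer to the coordinates $t,y_1,\dots,y_d$ of $R$. So $d\theta=0$. Finally $\rho^*(\car\theta-\theta)=0$, and hence $\theta$ is logarithmic.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:modl} for $\ell=p$]
The construction of $\Phi$ and $\rho$ applies to models, using the Frobenius of $X$. The map $\rho:\Phi\G\to\G$ is an isomorphism of sheaves on the small \'etale site. So $\Pi(\Phi G)\to\Pi(G)$ is onto. These two finitely generated groups are abstractly isomorphic, because $\Bun_{\Phi\G}$ is a Frobenius twist of $\Bun_\G$. Hence the map is bijective.

Let $u$ be the composite
\[
G\to\Res_{F^{1/p}/F}(G_{F^{1/p}})=\Phi(G^{(p)})\to\Phi G,
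\]
where the last arrow is induced by Verschiebung. Then $\rho u=p$. As $\rho$ is injective on $F_s$-points, we also have $u\rho=p$. So $Q=\coker u$ is killed by $p$. Over $F^{1/p}$, the composite of $u$ with the projection to $G^{(1/p)}$ is Verschiebung, which is an isomorphism on maximal tori. So $\ker u$ is unipotent. Lemmas \ref{L:unipker} and \ref{L:ptors} now give
\[
\Hom(\Pi(G),\Z/p)=\Hom(\Pi(Q),\Z/p)=\Lambda(Q).
\]

For $\chi\in\ch(G)$, the form $\rho^*\dlog\chi$ is additive and logarithmic, and it is killed by $u^*$. So it descends to an element of $\Lambda(Q)$. The map $\dlog:\Pic(X)\to H^1(X,\Omega^1_X)$ is the degree modulo $p$, up to a fixed sign. Therefore this element corresponds to $\pm\deg_\chi$. If it vanishes, then $\dlog\chi=0$ by Lemma \ref{L:descent}. Then $\chi$ is the $p$th power of a function, which is necessarily a character. This proves injectivity.

Now suppose that $\Ext(G,\gm)=0$, and let $\alpha\in\Lambda(Q)$. By Lemma \ref{L:descent}, its pullback to $\Phi G$ is $\rho^*\theta$ for a logarithmic form $\theta$ on $G$. Injectivity of $\rho^*$ for $G\times G$ shows that $\theta$ is primitive. That is, its pullback by the group law is the sum of its pullbacks by the two projections. There is a natural exact sequence \cite[III.4.14]{Mi}
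\[
\cO(G)^\times\xrightarrow{\dlog}\{\text{logarithmic forms}\}=H^1_{\rm fppf}(G,\mu_p)\to\Pic(G).
\]
The image of $\theta$ in $\Pic(G)$ is primitive, hence zero. By Rosenlicht's lemma, $\theta=\dlog(b\chi)$ with $b\in F^\times$ and $\chi\in\ch(G)$. A primitive form pulls back to zero along the identity section, so $\dlog b=0$. Thus $\alpha$ comes from $\chi$.
\end{proof}

\section{Simply Connected Groups and Their Extensions}

\subsection{Consequences of the classification}

Let $L$ be a field of characteristic $0$, or one with $[L:L^p]\le p$. We use the following results of \cite[Chapters 7--10, Appendix A.5]{CGP}. Summaries can be found in \cite[\S2]{Co} and \cite[\S2.2]{Lo}.

\begin{enumerate}
\item[(S1)] Let $\bar G$ be pseudo-reductive with Cartan subgroup $\bar C$. Then $\bar G=(H\rtimes\bar C)/C_H$, where $H$ is simply connected, with Cartan subgroup $C_H$ embedded antidiagonally through a map $C_H\to\bar C$. The action of $\bar C$ on $H$ fixes $C_H$ pointwise, and it pulls back to the conjugation action of $C_H$.
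\item[(S2)] A simply connected group $H=\prod\Res_{L_i/L}H_i$ is perfect, and its geometric reductive quotient is semisimple and simply connected. It determines the family $(L_i,H_i)$ functorially for isomorphisms, and its twisted forms are again simply connected.
\item[(S3)] A basic exotic group has a canonical surjection onto a simply connected semisimple group. A basic non-reduced group has a canonical surjection onto $\Res_{L^{1/2}/L}\mathrm{Sp}_{2n}$. Both maps are bijective on $L$-points.
\item[(S4)] For $H$ basic exotic or basic non-reduced, the geometric reductive quotient $H'$ is defined over $L'=L^{1/p}$. The resulting map $i:H\to\Res_{L'/L}H'$ is a closed immersion on Cartan subgroups. In the non-reduced case $i$ is the map in (S3). In the exotic case, for $L=L_s$, the root groups are the $\Res_{L_a/L}\ga$ with $L_a\in\{L,L'\}$, and a Cartan subgroup is the product of the $\Res_{L_a/L}a^\vee(\gm)$ over the simple roots $a$.
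\end{enumerate}

A finite purely inseparable extension of $L$ is some $L^{1/p^n}$. So a Weil restriction along it has the form $\Phi^nY$, and $\rho^n:\Phi^nY\to Y$ is bijective on $L$-points. Together with (S3), this gives for every simply connected $H$ a canonical surjection
\[
f:H\to H^\flat
\]
onto a simply connected semisimple group. It is bijective on points over separable algebraic extensions of $L$. For $L=K$ it is also bijective on points over separable algebraic extensions of $K_x$.

For a cocharacter $\lambda$ of a group $E$, we write $U_E(\lambda)$ for the subgroup contracted by $\lambda$. It is split unipotent \cite[\S2.1]{CGP}.

\begin{lem}\label{L:generate}
Suppose that $H^\flat$ is quasi-split. There is a cocharacter $\lambda$ of $H$ with the following property. Over each separable algebraic $L'/L$, the map $f$ identifies the $L'$-points of $U_H(\pm\lambda)$ with those of the unipotent radicals of two opposite Borel subgroups of $H^\flat$. In particular these points generate $H(L')$.
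\end{lem}

\begin{proof}
Let $T^\flat\subset H^\flat$ be a maximal torus with a regular $L$-cocharacter. The closure of the preimage of $T^\flat(L_s)$ in $H(L_s)$ is a smooth commutative $L$-subgroup scheme. Its maximal torus $T$ maps onto $T^\flat$. It is maximal in $H$, because $f$ has finite kernel on tori. Lift a positive multiple of the cocharacter to $\lambda:\gm\to T$.

The centralizer of $\lambda$ is commutative, because its $L_s$-points embed in $T^\flat$. So the Bruhat decomposition \cite[C.2.8]{CGP} writes every element of $H(L_s)$ as $unu'$, with $u,u'\in U_H(\lambda)(L_s)$ and $n$ normalizing $T$. Suppose that its image lies in $U_{H^\flat}(f\lambda)$. Then $f(n)$ lies there too and normalizes $T^\flat$. Hence $f(n)=1$ and $n=1$. This proves bijectivity over $L_s$, and we take Galois invariants. The last assertion is Steinberg's generation theorem for simply connected quasi-split groups \cite{St}.
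\end{proof}

\begin{proof}[Proof of Proposition \ref{P:sc}]
Part (i) follows from (S2) and (S4), since every torus embeds in a product of Weil restrictions of $\gm$.

(ii) By (S2) we have $\Pic(H_{\bar K})=0$, so an extension of $H$ by $\gm$ splits over $\bar K$. As $H$ is perfect, the derived group of the extension gives a splitting over $K$. Then $\Ext(H,\mu_n)=0$ by (\ref{E:kummer}).

Over $F$, the group $H^\flat$ is quasi-split and has no nontrivial torsors, by the theorem of Steinberg and Borel--Springer \cite[III.2]{Se}. Hence $H^1(F,H)$ is trivial. Every $\mathcal H$-torsor on $\bar X$ is therefore glued from trivial torsors by finitely many elements $h_x\in H(F_x^h)$. By Lemma \ref{L:generate}, each $h_x$ is a product of points of $U_H(\pm\lambda)$. These groups are affine spaces as pointed varieties. Scaling the coordinates of all the factors gives a family of gluing data over the affine line, which joins the given torsor to the trivial one.

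(iii) The cohomology sets of $H$ agree with those of $H^\flat$. They are trivial by \cite{Ha} and \cite{BT}. The equality $\tau(H)=1$ follows from \cite[Theorem 1.1]{R1}, which rests on \cite{GL}.

Since $f$ is canonical, $\ker f$ is stable under $G(K_s)$, and so is normal in $G$. The map $G\to G/\ker f$ is bijective on $K_s$-points, so we may assume that $H=H^\flat$. The lifts of a $Q$-torsor form a gerbe whose band is locally that of a simply connected semisimple group. By Douai's theorem, every such gerbe over a global function field is neutral; see \cite[Examples 5.4]{GA} and \cite[Theorem 5.4]{BK}.
\end{proof}

\subsection{Extensions by wound groups}

The next lemma is related to the splitting criteria of \cite[\S5.1]{CGP}. Here the kernel is an arbitrary wound group.

\begin{lem}\label{L:split}
Let $[L:L^p]=p$. An extension $1\to R\to E\to H\to1$ of a simply connected $L$-group by a wound unipotent group has a unique splitting.
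\end{lem}

\begin{proof}
Tori act trivially on $R$ \cite[B.4.4]{CGP}, and $H$ is generated by tori \cite[A.2.11]{CGP}. So the image of a splitting centralizes $R$. Two splittings then differ by a homomorphism $H\to R$, which is trivial. This proves uniqueness, and by Galois descent we may assume that $L=L_s$.

\smallskip\noindent\emph{Step 1: the Schur multiplier of $H(L)$ is $p$-divisible.}
As $H(L)=H^\flat(L)$, it suffices to treat a split almost simple simply connected group. By Steinberg and Matsumoto \cite{St}, \cite[\S5]{Ma}, its multiplier $M$ is generated by symbols $\langle u,v\rangle$, with $u,v\in L^\times$, that satisfy
\[
\langle u,-u\rangle=\langle u,1-u\rangle=1,\quad \langle u,v\rangle=\langle v^{-1},u\rangle,\quad \langle u,vw^2\rangle=\langle u,v\rangle\langle u,w^2\rangle.
\]
Moreover $\langle u,w^2\rangle$ is a bimultiplicative Steinberg symbol in $u$ and $w$. So these last elements generate a subgroup $M_0$ which is a quotient of $K_2(L)$. Modulo $M_0$, the symbol $\langle u,v\rangle$ depends only on the square classes of $u$ and $v$.

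If $p$ is odd, every element is a square, so $M=M_0$. If $p=2$ and $u$ is not a square, write $v=a^2+b^2u$. Up to squares, $(u,v)$ is then $(u,1)$, or $(u,-u)$, or $(u',1-u')$ with $u'=ub^2/a^2$. So again $M=M_0$. Finally, let $N$ be the norm from $L^{1/p}$ to $L$. In $K_2(L)$ we have
\[
\{u,v\}=N\{u,v^{1/p}\}=p\,N\{u^{1/p},v^{1/p}\}.
\]
Hence $M$ is $p$-divisible.

\smallskip\noindent\emph{Step 2: a splitting on points.}
Take $\lambda$ from Lemma \ref{L:generate} and lift it to $E$. As $\lambda$ centralizes $R$, the maps $U_E(\pm\lambda)\to U_H(\pm\lambda)$ are isomorphisms \cite[2.1.9]{CGP}. The groups $R$ and $U_E(\pm\lambda)$ normalize each other and meet trivially, so they commute.

Let $\Gamma\subset E(L)$ be generated by the points of $U_E(\pm\lambda)$. It is a central extension of $H(L)$, with kernel in $R(L)$. Its elements lying over $T^\flat(L)$ centralize $\lambda$, so they normalize $U_E(\pm\lambda)$. In $H^\flat(L)$, the points of each unipotent radical are generated by their commutators with $T^\flat(L)$. Hence $\Gamma$ is perfect. The kernel of $\Gamma\to H(L)$ is thus a quotient of the Schur multiplier, and it is killed by a power of $p$. By Step 1 it is trivial. We obtain a splitting $s:H(L)\to E(L)$, which is given by a morphism on $U=U_H(\lambda)$.

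\smallskip\noindent\emph{Step 3: the $H(L)$-conjugates of $\Lie U$ span $\Lie H$.}
Let $\mathfrak n$ be their span. It is stable under $H$ and contains every nonzero weight space. So we need only show that it contains $\Lie C_H$. The assertion passes to products and Weil restrictions, so let $H$ be primitive. For a root $a$ of a split simply connected semisimple group, let $X_a$, $X_{-a}$ and $H_a$ be the standard elements of the Lie algebra. Then
\begin{equation}\label{E:sl2}
\mathrm{Ad}(u_{-a}(z))X_a=X_a-zH_a-z^2X_{-a},
\end{equation}
and the $H_a$ for simple $a$ form a basis of the Lie algebra of the torus. This settles the semisimple case. By (S4) it also settles the exotic case, with $z$ ranging over $L_a$.

In the non-reduced case, $di(\mathfrak n)$ is an $L$-subspace of $\Lie H'$ which is stable under $H'(L')$. It contains a nonzero vector of each root space, because $H_{L'}\to H'$ is smooth. By (\ref{E:sl2}), with $z$ ranging over $L'$, it contains the whole weight zero space. As $di$ respects weights and is injective on $\Lie C_H$, we get $\Lie C_H\subset\mathfrak n$.

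\smallskip\noindent\emph{Step 4: $s$ is algebraic.}
By Step 3, there are $h_1,\dots,h_n\in H(L)$ such that
\[
w:U^n\to H,\qquad (u_i)\mapsto\prod h_iu_ih_i^{-1}
\]
is smooth on a nonempty open set $O$. By Step 2, the map $s\circ w$ on points is given by a morphism $O\to E$. The $L$-points of the smooth scheme $O\times_HO$ are dense, so this morphism descends to the open set $w(O)$. Every $L$-point of $w(O)$ lifts to $O$, so the descended morphism agrees with $s$. The $H(L)$-translates of $w(O)$ cover $H$, and the translated morphisms glue. The result is a morphism inducing $s$. By density of the $L$-points, it is a homomorphism and a splitting.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:present}]
Let $R$ be the largest smooth connected unipotent normal subgroup of $G$. It is wound, because $G=G^{qr}$, and it is trivial in characteristic $0$. As tori centralize $R$, we have $R\subset C$. The quotient $\bar C=C/R$ is a Cartan subgroup of the pseudo-reductive group $\bar G=G/R$.

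Take the presentation (S1), and let $C$ act on $H$ through $\bar C$. By Lemma \ref{L:split}, the map $H\to\bar G$ has a unique lift $j:H\to G$. Uniqueness over $K_s$ shows that $j$ is $C$-equivariant. We have $j^{-1}(C)=C_H$, and $C$ acts trivially on $C_H$. So $j(C_H)$ is central in $C$. The map $H\rtimes C\to G$ is onto, and its kernel consists of the pairs $(h,j(h)^{-1})$ with $h\in C_H$. These commute with $C$. They also commute with $H$, because $j(h)$ acts on $H$ as conjugation by $h$.
\end{proof}

\section{Two Examples}

We prove Theorem \ref{T:examples}. Like Gabber's groups \cite[B.2.9]{CGP}, which are used in \cite{R2}, our groups are built from bi-additive maps between forms of vector groups.

Let $r=p^e$ and suppose that $\FF_r\subset k$. Let $\cL$ be a line bundle of exact order $r$ on $X$, with a trivialization of $\cL^r$. The algebra $\bigoplus_{i\ge0}\cL^i$ has two ring homomorphisms to $\cO_X$, namely
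\[
\epsilon_0(w)=w_0,\qquad \epsilon_1(w)=\sum_iw_i^r.
\]
For $n\ge1$, let $\cR_n$ be the kernel of $\epsilon_0-\epsilon_1$ on the vector group $\bigoplus_{i=0}^n\cL^i$. It is smooth. Its geometric fibres have the equation $w_0=(\sum w_i)^r$, so they are affine spaces. Thus $\cR_n$ is a model. Multiplication maps $\cR_m\times\cR_n$ to $\cR_{m+n}$, and there is an exact sequence
\begin{equation}\label{E:R}
0\to\FF_r\to\cR_n\to\bigoplus_{i=1}^n\cL^i\to0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:examples}(i)]
An ordinary elliptic curve has such an $\cL$ once $k$ is large. Let $\G$ be the model formed by the $N\times N$ upper unitriangular matrices with $(i,j)$ entry in $\cR_{j-i}$. It contains the finite group $\Gamma$ of unitriangular matrices over $\FF_r$. We work over $\bar k$.

For $0<i<r$ the bundle $\cL^i$ has no cohomology. By (\ref{E:R}), the map $\Bun_{\FF_r}\to\Bun_{\cR_n}$ is an isomorphism for $n<r$. Filter $\Gamma$ and $\G$ by distance from the diagonal. The successive central subquotients are $\FF_r^{N-n}$ and $\cR_n^{N-n}$, and their $H^2$ vanishes. So $\Bun_\Gamma$ and $\Bun_\G$ are compatible towers of torsors under isomorphic group stacks. Hence $\Bun_\Gamma\cong\Bun_\G$.

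The components of $\Bun_\Gamma$ are the conjugacy classes of homomorphisms $\pi_1(\bar X)\to\Gamma$. The maximal pro-$p$ quotient of $\pi_1(\bar X)$ is $\Z_p$, so they correspond to the conjugacy classes of $\Gamma$. For $N=3$ there are $r$ central classes and $r^2-1$ others.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:examples}(ii)]
Take $r\ge5$, and an ordinary curve of genus $2$ over a finite field large enough for $\cL$ to exist. Put
\[
\cA=\cR_1,\qquad \mathcal M=\cR_{r-2}\times\cR_{r-1},\qquad \G=\mathcal M\rtimes\cA,
\]
where $a\in\cA$ acts by $(w,z)\mapsto(w,z+aw)$. Let $A$ and $M$ be the generic fibres of $\cA$ and $\mathcal M$. Let $t$ be the $r$th power of a nonzero rational section of $\cL$. Then $t\notin K^p$, since $\cL$ has exact order $r$. The group $A$ has the equation $u=u^r+tv^r$. The nonzero form $dt/t$ does not depend on the section. So it is regular, and its zeros have order at most $2$.

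We claim that $A(K_x)=\cA(\cO_x)$ for all $x$. Take a section generating $\cL$ at $x$. Then $t=t_0+t'$, with $t_0$ in the residue field and $1\le\ord t'\le3$. With $y=u+t_0^{1/r}v$, the equation becomes $u=y^r+t'v^r$. Suppose that $d=\min(\ord y,\ord v)$ is negative. The two terms on the right have different orders, so their sum has order at most $rd+3<d$. But $\ord u\ge d$. This proves the claim. It follows that a generically trivial $\cA$-torsor is trivial. By (\ref{E:R}), it also follows that $A(K)=H^0(X,\cA)=\FF_r$.

Let $P$ be an $\cA$-torsor, with generic equation $u-u^r-tv^r=b$ for some $b\in K$. The twist $M^P$ is the kernel of
\[
\phi(w,z)=\Bigl(w_0-\sum_{i=0}^{r-2}t^iw_i^r,\ \ z_0-\sum_{i=0}^{r-1}t^iz_i^r-bw_0\Bigr).
\]
By Theorem \ref{T:main}(ii) and Lemma \ref{L:ptors}, $\tau^*(M^P)$ is the number of pairs $\omega_1,\omega_2\in\Omega_K^1$ such that
\begin{align*}
\omega_2-\car^e\omega_2&=0, & \car^e(t^i\omega_2)&=0\quad(1\le i\le r-1),\\
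\omega_1-\car^e\omega_1&=b\,\omega_2, & \car^e(t^i\omega_1)&=0\quad(1\le i\le r-2).
\end{align*}
Every form can be written uniquely as $\omega=\sum_{i=0}^{r-1}t^ia_i^r\,dt/t$. Then $\car^e\omega=a_0\,dt/t$, and $\car^e(t^i\omega)=a_{r-i}\,dt$ for $0<i<r$. So the solutions are
\[
\omega_2=\gamma\,dt/t,\qquad \omega_1=(a_0^r+ta_1^r)\,dt/t,
\]
where $\gamma\in\FF_r$ and $a_0^r+ta_1^r-a_0=\gamma b$. There are $r$ solutions with $\gamma=0$. For each $\gamma\ne0$ there are $|P(K)|$ solutions. Hence $\tau^*(M^P)$ equals $r^2$ if $P$ is trivial, and $r$ otherwise.

The stack $\Bun_\cA$ has dimension $1$, and each of its $k$-points has $r$ automorphisms. Summing over the fibres of $\Bun_\G\to\Bun_\cA$, we get
\[
\tau^*(G)=q^{-1}\sum_P\frac{\tau^*(M^P)}{r}=r\,\tau^*(A)+(r-1)q^{-1}.
\]
The same argument over $k_n$ gives $\tau_n^*(G)=r\,\tau_n^*(A)+(r-1)q^{-n}$. The first term is an integer by Theorem \ref{T:main}(ii), and the second is not.
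\end{proof}

\end{document}
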